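\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\pf}{Pf}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{A Maximum Principle for Pfaffians of Convex Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A15; Secondary 15B48, 70F10, 26A51}
\keywords{Pfaffian, convex kernel, maximum principle, rainbow matching, Albouy--Moeckel conjecture}

\begin{document}

\begin{abstract}
Let $f$ be positive, nonincreasing, and convex, and let $x_1<\ldots<x_n$ with $n$ even.
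Johnson recently proved that the skew-symmetric matrix with upper entries $f(x_j-x_i)$ has a positive Pfaffian, bounded below by the product over the rainbow matching.
We give a short proof of this theorem for his whole class of matrices with nonnegative interval coefficients.
It rests on one identity, which shows that the partial sums of a null vector lie between zero and the total sum.
The same principle gives the bordered bounds needed for the Albouy--Moeckel conjecture.
We also shorten the proof that the rainbow bound is optimal, and we deduce Johnson's conjecture that for log-convex $f$ every matching gives a lower bound.
\end{abstract}

\maketitle

\section{Introduction}

The matching expansion of a Pfaffian has terms of both signs, and a proof of positivity that starts from it must account for their cancellation.
In this paper we work instead with the linear equations satisfied by the Pfaffian cofactors.
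For matrices coming from convex kernels, the solutions of these equations obey a maximum principle, and positivity follows in a few lines.

By a \emph{convex kernel} we mean a nonincreasing convex function $f:(0,\infty)\to(0,\infty)$.
Given real numbers $x_1<\ldots<x_n$, let $A_f(x)$ be the skew-symmetric matrix with
\[
(A_f(x))_{i,j}=f(x_j-x_i)\qquad(i<j).
\]
Our main purpose is a simpler proof of the following theorem of Johnson \cite[Theorem~1.1]{Johnson}.
The interval coefficients in its statement are the mixed second differences \eqref{eq:coeff} of the entries.

\begin{theorem}[Rainbow Bound]\label{thm:rainbow}
Every real skew-symmetric matrix $A$ of even order $n\geq2$ whose interval coefficients are nonnegative satisfies
\[
\pf(A)\geq\prod_{k=1}^{n/2}A_{k,n+1-k}\geq A_{1,n}^{n/2}.
\]
Thus, for every convex kernel $f$ and all $x_1<\ldots<x_n$,
\[
\pf(A_f(x))\geq\prod_{k=1}^{n/2}f(x_{n+1-k}-x_k)\geq f(x_n-x_1)^{n/2}>0.
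\]
\end{theorem}

The idea comes from mechanics.
Suppose that bodies on a line, with masses of either sign, are in equilibrium under the force law $f$.
The total force across any gap between consecutive bodies is then zero.
But if the cumulative mass peaks at that gap, strictly above its values at both ends, convexity makes this force negative.
So the cumulative mass takes its extreme values at the ends.
We apply this with the Pfaffian cofactors as masses.

The product in Theorem~\ref{thm:rainbow} is taken over the \emph{rainbow matching} $R=\{\{1,n\},\{2,n-1\},\ldots\}$.
The next theorem describes what happens for other matchings.
Part (a) is \cite[Theorem~1.2]{Johnson}, and part (b) was posed as \cite[Conjecture~7.1]{Johnson}.

\begin{theorem}[Other Matchings]\label{thm:other}
Let $M$ be a perfect matching of $\{1,\ldots,n\}$, and put
\[
\rho_M(f,x)=\pf(A_f(x))\Big/\prod_{\{i,j\}\in M}f(|x_j-x_i|).
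\]
\begin{enumerate}
\item[(a)] If $M\neq R$, the infimum of $\rho_M(f,x)$ over convex kernels $f$ and $x_1<\ldots<x_n$ is $0$.
\item[(b)] If $f$ is positive, nonincreasing, and log-convex, then $\rho_M(f,x)\geq1$ for all $x_1<\ldots<x_n$.
\end{enumerate}
\end{theorem}

With $f(r)=r^{-2}$, these Pfaffians arise in Moulton's problem of finding the masses that make a given collinear configuration central \cite{Moulton}.
Albouy and Moeckel \cite{AM} pointed out that an early nonvanishing argument of Buchanan \cite{Buchanan} is flawed.
They conjectured that the Pfaffian and two bordered versions of it are always nonzero, and verified this for up to six bodies, partly by computer.
Xie \cite{Xie} treated six bodies analytically.
Ferrario reached even $n\leq10$ in the Newtonian case \cite{Ferrario2020}, and then even $n\leq14$ for decreasing log-convex kernels \cite{Ferrario2026}, with computer assistance.

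Johnson \cite{Johnson} settled the conjecture, and his is the only earlier proof for all $n$ that we know.
He regards the Pfaffian as a polynomial in the interval coefficients and shows, one monomial at a time, that its coefficients are nonnegative.
This takes a sign-reversing involution, a count of the gaps cut by a family of intervals, and an induction with a change of variables.
He then extracts a coefficient from the Pfaffian of an enlarged matrix to show that certain partial sums of cofactors are nonnegative.
Summation by parts gives an endpoint inequality, which iterates to the rainbow bound.

We keep Johnson's interval coefficients and his final summation by parts.
All the steps between them \cite[Lemma~3.1, Theorem~3.2, Lemma~4.1]{Johnson} are replaced by Lemma~\ref{lem:max}, whose proof consists of one identity and the usual device of looking at a maximum.
Sections~\ref{sec:interval}--\ref{sec:rainbow} contain the whole proof of Theorem~\ref{thm:rainbow}, and the later sections treat the companion results.
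We assume only classical properties of Pfaffians.

\section{Interval Decomposition}\label{sec:interval}

We first recall, with proofs, how the hypotheses on $f$ become linear inequalities on the matrix.
The material of this section is from \cite{Johnson}.

The \emph{interval coefficients} of a real skew-symmetric $n\times n$ matrix $A$ are
\begin{equation}\label{eq:coeff}
a_{p,q}=A_{p,q}-A_{p-1,q}-A_{p,q+1}+A_{p-1,q+1}\qquad(1\leq p<q\leq n),
\end{equation}
where an entry with an index $0$ or $n+1$ is read as zero.
Telescoping in each index gives
\begin{equation}\label{eq:decomp}
A_{i,j}=\sum_{p=1}^{i}\sum_{q=j}^{n}a_{p,q}\qquad(i<j).
\end{equation}
Equivalently, $A=\sum_{p<q}a_{p,q}E_{[p,q]}$, where $E_{[p,q]}$ is the skew-symmetric matrix whose entry in position $i<j$ is $1$ if $p\leq i<j\leq q$ and $0$ otherwise.
These $\binom n2$ matrices span the skew-symmetric matrices, so they form a basis.
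Hence the matrices with nonnegative interval coefficients are exactly the nonnegative combinations of the $E_{[p,q]}$.
We write $\cC$ for the class of such matrices, of any order.

\begin{lemma}[Interval Matrices]\label{lem:cone}
\leavevmode
\begin{enumerate}
\item[(a)] If $A\in\cC$, then $A_{i,j}\geq A_{1,n}=a_{1,n}\geq0$ for $i<j$, and every principal submatrix of $A$ is in $\cC$.
\item[(b)] If $f$ is a convex kernel and $x_1<\ldots<x_n$, then $A_f(x)\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sum \eqref{eq:decomp} always contains $a_{1,n}=A_{1,n}$.
A principal submatrix of $E_{[p,q]}$ is either zero or a matrix of the same form.

(b) We have $a_{1,n}=f(x_n-x_1)>0$.
If exactly one of $p=1$ and $q=n$ holds, then $a_{p,q}=f(r)-f(r')$ with $r<r'$, which is nonnegative.
Otherwise, with $r=x_q-x_p$, $s=x_p-x_{p-1}$, and $t=x_{q+1}-x_q$,
\[
a_{p,q}=\bigl(f(r+t+s)-f(r+t)\bigr)-\bigl(f(r+s)-f(r)\bigr)\geq0,
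\]
because the increments of a convex function over intervals of a fixed length are nondecreasing.
\end{proof}

\section{The Maximum Principle}\label{sec:max}

We now make the equilibrium argument precise.
When $A=A_f(x)$ and a mass $z_i\in\bbR$ sits at each $x_i$, the force on the $i$th body is $z_i(Az)_i$.
For any $z\in\bbR^n$, write
\[
Z_k=z_1+\ldots+z_k,\qquad Z_0=0.
\]

\begin{lemma}[Maximum Principle]\label{lem:max}
Let $A\in\cC$ have order $n\geq2$, even or odd, and let $A_{1,n}>0$.
If $z\in\bbR^n$ satisfies $z_i(Az)_i=0$ for all $i$, then
\[
\min(0,Z_n)\leq Z_k\leq\max(0,Z_n)\qquad(0\leq k\leq n).
\]
\end{lemma}

\begin{proof}
Suppose not.
After replacing $z$ by $-z$ if necessary, the largest partial sum $Z_k$ exceeds both $Z_0$ and $Z_n$, so $0<k<n$.
Add the equations $z_i(Az)_i=0$ for $i\leq k$.
The terms $A_{i,j}z_iz_j$ with $i,j\leq k$ cancel by skew-symmetry, and \eqref{eq:decomp} gives
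\begin{equation}\label{eq:cut}
0=\sum_{i\leq k<j}A_{i,j}z_iz_j=\sum_{p\leq k<q}a_{p,q}\,(Z_k-Z_{p-1})(Z_q-Z_k).
\end{equation}
Since $Z_k$ is largest, no term on the right is positive.
The term with $(p,q)=(1,n)$ is negative, a contradiction.
\end{proof}

\begin{rmk}
This already proves that Moulton's Pfaffian never vanishes.
By the lemma, a null vector of $A$ with $Z_n=0$ is zero, so $\dim\ker A\leq1$.
A skew-symmetric matrix has even rank, so $A$ is invertible when $n$ is even.
\end{rmk}

\section{Pfaffian Positivity and the Rainbow Bound}\label{sec:rainbow}

To obtain the sign and the lower bound together, we apply the maximum principle to the cofactors of the first row.
Superscripts in parentheses list the rows and columns deleted from a matrix.
Recall that the empty matrix has Pfaffian $1$, that $\pf(A)^2=\det(A)$, and that
\begin{equation}\label{eq:expand}
\pf(A)=\sum_{j=2}^n(-1)^jA_{1,j}\pf(A^{(1,j)}).
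\end{equation}

\begin{prop}[Endpoint Inequality]\label{prop:endpoint}
If $A\in\cC$ has even order $n\geq2$ and $A_{1,n}>0$, then
\[
\pf(A)\geq A_{1,n}\pf(A^{(1,n)})>0.
\]
\end{prop}

\begin{proof}
We use induction on $n$.
Put $z_1=0$ and $z_j=(-1)^j\pf(A^{(1,j)})$ for $j\geq2$.
Then $z_n=\pf(A^{(1,n)})$ is positive: it equals $1$ if $n=2$, and otherwise the induction hypothesis applies by Lemma~\ref{lem:cone}(a).

Let $i\geq2$.
By \eqref{eq:expand}, $(Az)_i$ is the Pfaffian of the skew-symmetric matrix obtained from $A$ by replacing $A_{1,j}$ with $A_{i,j}$ for all $j\geq2$.
Rows $1$ and $i$ of that matrix are equal, so $(Az)_i=0$.
Since $z_1=0$, Lemma~\ref{lem:max} applies to $z$.

In particular $\min(0,Z_n)\leq Z_{n-1}=Z_n-z_n<Z_n$.
This forces $Z_n>0$, so every $Z_q$ is nonnegative.
Using \eqref{eq:expand}, and then \eqref{eq:decomp} with $i=1$, we get
\[
\pf(A)=\sum_{j=2}^nA_{1,j}z_j=\sum_{q=2}^na_{1,q}Z_q\geq a_{1,n}(Z_{n-1}+z_n)\geq A_{1,n}z_n>0.\qedhere
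\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
If $A_{1,n}>0$, Lemma~\ref{lem:cone}(a) lets us apply Proposition~\ref{prop:endpoint} repeatedly, removing the pairs $\{1,n\},\{2,n-1\},\ldots$ in turn.
This gives the first inequality.
If $A_{1,n}=0$, apply that inequality to $A+\varepsilon E_{[1,n]}$ and let $\varepsilon\downarrow0$.
The second inequality follows from Lemma~\ref{lem:cone}(a), and the assertion about kernels from Lemma~\ref{lem:cone}(b).
\end{proof}

\begin{example}
For $n=4$ the cofactor vector is $z=(0,A_{3,4},-A_{2,4},A_{2,3})$, and the proof writes the Pfaffian as a sum of three nonnegative terms:
\[
\pf(A)=a_{1,2}A_{3,4}+a_{1,3}(A_{3,4}-A_{2,4})+a_{1,4}(A_{3,4}-A_{2,4}+A_{2,3}).
\]
The last term alone is at least $A_{1,4}A_{2,3}$.
\end{example}

\section{Bordered Pfaffians and Albouy--Moeckel}

The conjecture of Albouy and Moeckel also involves two bordered Pfaffians.
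We recover the bounds of \cite[Corollaries~5.1 and~5.2]{Johnson} from a single auxiliary matrix.
From here on we also use the rule $\pf(PAP^T)=\det(P)\pf(A)$.
Let $L$ be the column vector of ones.

\begin{cor}[Bordered Pfaffians]\label{cor:border}
Let $A\in\cC$ have order $n\geq2$.
If $n=2m+1$, then
\[
\pf\begin{pmatrix}0&L^T\\-L&A\end{pmatrix}\geq A_{1,n}^m.
\]
If $n=2m$ and $x_1<\ldots<x_n$, then
\[
\pf\begin{pmatrix}0&0&x^T\\0&0&L^T\\-x&-L&A\end{pmatrix}\geq A_{1,n}^{m-1}\sum_{k=1}^m(x_{2k}-x_{2k-1}).
\]
\end{cor}

\begin{proof}
Let $D$ be the Pfaffian in question.
By continuity, as above, we may assume $c=A_{1,n}>0$.
Index the matrix
\[
B=\begin{pmatrix}0&cL^T\\-cL&A\end{pmatrix}
\]
by $0,\ldots,n$.
Its interval decomposition is that of $A$ with $cE_{[1,n]}$ replaced by $cE_{[0,n]}$, so $B\in\cC$.
If $n=2m+1$, Theorem~\ref{thm:rainbow} gives $cD=\pf(B)\geq c^{m+1}$.

If $n=2m$, put $z_i=(-1)^i\pf(B^{(i)})$ and $T_i=z_i+\ldots+z_n$, with $T_{n+1}=0$.
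For even $i$ we have $z_i\geq c^m$, by Lemma~\ref{lem:cone}(a) and Theorem~\ref{thm:rainbow}.
The equal-rows argument of Proposition~\ref{prop:endpoint} gives $Bz=0$.
Row $0$ of this equation says that $T_1=0$, so the total sum is $T_0=z_0>0$.
By Lemma~\ref{lem:max} no partial sum exceeds the total, which means that every $T_i$ is nonnegative.
Hence $T_i=z_i+T_{i+1}\geq c^m$ for even $i$.
Expansion along the first row now gives
\[
cD=\sum_{i=1}^nx_iz_i=\sum_{i=2}^n(x_i-x_{i-1})T_i\geq c^m\sum_{k=1}^m(x_{2k}-x_{2k-1}).\qedhere
\]
\end{proof}

Take $A=A_f(x)$ with $f(r)=r^{-2}$.
Up to nonzero constant factors, which are listed in \cite[Section~5]{Johnson}, the three Pfaffians of \cite{AM} are those of Theorem~\ref{thm:rainbow} and Corollary~\ref{cor:border}.
None of them vanishes, which is the Albouy--Moeckel conjecture.

\section{Optimality}

To rule out the other matchings we use a limiting form of the example in \cite[Section~6]{Johnson}.
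There the Pfaffian is evaluated exactly, but a rank estimate is enough.

\begin{proof}[Proof of Theorem~\ref{thm:other}(a)]
Choose $k\geq0$ so that $M$ contains $\{i,n+1-i\}$ for $1\leq i\leq k$ but does not contain $\{k+1,n-k\}$.
Let $f_\varepsilon(r)=\varepsilon+\max(2-r,0)$, where $\varepsilon>0$.
This convex kernel is positive and continuous on $[0,\infty)$, so allowing some of the $x_i$ to coincide does not change the infimum of $\rho_M(f_\varepsilon,x)$.
Take
\[
x=\bigl(-(2k+1),\ldots,-3,-1,\,0,\ldots,0,\,1,3,\ldots,2k+1\bigr),
\]
so that $x_{k+1}=-1$ and $x_{n-k}=1$.
The $k$ outer pairs of $M$ have weight $\varepsilon$.
Its other pairs join points at distance at most $1$, so the product over $M$ is at least $\varepsilon^k$.

Write $A_{f_\varepsilon}(x)=C+\varepsilon E_{[1,n]}$, with $C$ independent of $\varepsilon$.
The first $k$ and last $k$ rows of $C$ vanish, and rows $k+1$ and $n-k$ sum to zero.
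Thus $C$ has rank at most $n-2k-1$, and multilinearity in the rows gives $\det(C+\varepsilon E_{[1,n]})=O(\varepsilon^{2k+1})$.
Taking square roots, we find $\rho_M(f_\varepsilon,x)=O(\varepsilon^{1/2})$.
\end{proof}

\section{Further Results}

For log-convex kernels, the endpoint inequality can be moved to any two consecutive indices by rotating the labels.
This proves Johnson's conjecture.
The rescaling below is adapted from Ferrario \cite{Ferrario2026}, who also proved the case $n=4$.
The reduction to noncrossing matchings is from \cite[Section~7]{Johnson}.

\begin{proof}[Proof of Theorem~\ref{thm:other}(b)]
By monotonicity and log-convexity, the weights $w_{i,j}=f(|x_j-x_i|)$, $i\neq j$, satisfy
\begin{equation}\label{eq:four}
w_{i,k}w_{j,l}\leq\min(w_{i,j}w_{k,l},\ w_{i,l}w_{j,k})\qquad(i<j<k<l).
\end{equation}
We prove $\pf(A)\geq\prod_{\{i,j\}\in M}w_{i,j}$ for all positive symmetric weights with this property, where $A$ is the skew-symmetric matrix with upper entries $w_{i,j}$.

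First we show that $A$ satisfies the endpoint inequality.
Put $A'_{i,j}=A_{i,j}/(d_id_j)$, where $d_j=w_{1,j}$ for $j\geq2$ and $d_1$ is large.
The upper entries of $A'$ still satisfy \eqref{eq:four}, and those in the first row all equal $1/d_1$.
Applied to quadruples containing $1$, \eqref{eq:four} shows that the upper entries in the other rows do not increase as we move up or to the right.
For large $d_1$ this remains true when the first row is included.
Hence the interval coefficients of $A'$ with $p=1$ or $q=n$ are nonnegative.
Any other coefficient \eqref{eq:coeff} has the form $\alpha-\beta-\gamma+\delta$, where $\beta,\gamma\geq\delta>0$ and, by \eqref{eq:four}, $\alpha\delta\geq\beta\gamma$.
Therefore
\[
\delta(\alpha-\beta-\gamma+\delta)\geq(\beta-\delta)(\gamma-\delta)\geq0,
\]
and $A'\in\cC$.
Multiplying the inequality of Proposition~\ref{prop:endpoint} for $A'$ by $d_1\cdots d_n$ gives $\pf(A)\geq w_{1,n}\pf(A^{(1,n)})$.

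Now place the labels in order around a circle.
Condition \eqref{eq:four} compares the diagonals of a quadrilateral with its pairs of opposite sides, so it is preserved when the weights are relabeled cyclically.
So is the Pfaffian, since the sign of a matching is determined by the number of crossings of its chords.
Consequently
\[
\pf(A)\geq w_{i,i+1}\pf(A^{(i,i+1)})\qquad(1\leq i<n).
\]
A noncrossing matching contains a pair $\{i,i+1\}$, so the bound for such matchings follows by induction on $n$.
In any other matching, replace two crossing pairs $\{i,k\},\{j,l\}$, where $i<j<k<l$, by $\{i,j\},\{k,l\}$.
By \eqref{eq:four} the product does not decrease.
The sum of the index differences of the pairs strictly decreases, so finitely many such steps lead to a noncrossing matching.
\end{proof}

The maximum principle concerns real matrices, and it does not give the coefficientwise theorem \cite[Theorem~3.2]{Johnson} on which the original proof is built.
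Nothing above needs that theorem.
For completeness we record it with a condensed form of Johnson's own argument, in which a row operation takes the place of his involution.

\begin{prop}[Coefficient Positivity]
Let $n$ be even and let $A=\sum_{p<q}a_{p,q}E_{[p,q]}$ with indeterminates $a_{p,q}$.
Then $\pf(A)$, a form of degree $n/2$, has nonnegative integer coefficients.
\end{prop}

\begin{proof}
We use induction from the trivial case $n=0$.
Fix a monomial of degree $n/2$ and set the variables absent from it to zero.
The surviving variables $a_{p,q}$ supply at most $n$ numbers $p-1$ and $q$, so they miss some $g\in\{0,\ldots,n\}$.
If $g=0$ or $g=n$, the first or last row of $A$ is zero, and so is $\pf(A)$.
Otherwise each surviving interval contains both or neither of $g$ and $g+1$.
Subtracting row and column $g+1$ from row and column $g$ then clears row $g$ except for the entry $A_{g,g+1}$, so $\pf(A)=A_{g,g+1}\pf(A^{(g,g+1)})$.
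The first factor is a sum of variables.
So is each interval coefficient of $A^{(g,g+1)}$, by the proof of Lemma~\ref{lem:cone}(a), and the induction hypothesis applies.
\end{proof}

\end{document}
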